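\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ep}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\hatE}{\widehat{E}}
\newcommand{\tJ}{{\widetilde J}}
\newcommand{\tT}{{\widetilde T}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\roof}{roof}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\qedsymbol}{$\diamond$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{seamlemma}{Seam Lemma}
\newtheorem*{liftinglemma}{Lifting Lemma}
\newtheorem*{stringlemma}{String Lemma}
\newtheorem*{tracelemma}{Trace Lemma}
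\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}

\begin{document}

\title[A short proof of the roof theorem]{A Short Proof of the Roof Theorem\\ for Affine SL(n)-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreiman, Lakshmibai, Magyar and Weyman described the level one Demazure crystals of $\widehat{\fsl}_n$ by an algorithm on sets of integers, the roof operator, and used it to construct bases of the Demazure modules. We give a short and elementary proof of their theorems.

The main step is a universal property of the roof with respect to Bruhat order, which controls its behavior along a crystal string. The leading coefficients of the basis come from the rearrangement inequality, and spanning comes from the representation theory of $\fsl_2$. No theorem about crystal bases or the path model is used.
\end{abstract}

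\maketitle

\noindent
A level one representation $V(\Lam_m)$ of the affine Lie algebra $\widehat{\fsl}_n$ is the union of its finite-dimensional Demazure modules $V_w(\Lam_m)$. It lies in the Fock space, whose basis is indexed by sets of integers. Kreiman, Lakshmibai, Magyar and Weyman \cite{KLMW} found an algorithm which carries each set $J$ in the crystal of $V(\Lam_m)$ to an extremal set, its roof. They proved that the roof decides which Demazure crystals contain $J$, and that retracing the algorithm with root vectors produces a basis of every $V_w(\Lam_m)$.

Their proof compares the roof with a second operator, the ceiling, by showing that the two obey the same recursion. For the roof this takes a simultaneous induction on eight statements, which follows the algorithm on two sets at once. The leading coefficients of the basis require a case analysis of pairs of permutations, and spanning rests on the Demazure character formula for crystals.

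We will analyze the algorithm only once, on a single set. The outcome is that an inequality $\roof(J)\leq K$, with $K$ extremal, is unaffected when we fill in an initial segment on which $J$ and $K$ agree. This lets us carry inequalities between roofs along $\Z$ from right to left, and the description of the Demazure crystals follows directly. The ceiling and the eightfold induction disappear, a sum of squares replaces the case analysis, and a short lemma on $\fsl_2$ replaces the character formula.

Section 1 contains the definitions, the statements and a discussion of earlier work. Section 2 describes the crystal operators. We prove the theorem on Demazure crystals in Section 3, triangularity in Section 4, and spanning in Section 5.

\section{Main Results}

\noindent
Fix $n\geq 2$. All congruences are modulo $n$. Let $\mathfrak g=\widehat{\fsl}_n=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n_-$. We recall its Fock space \cite[Ch.~14]{Kac} in the notation of \cite{KLMW}.

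Put $L_m:=\Z_{\leq m}$, and let $\T$ consist of the sets $J=\{\cdots<j_{-1}<j_0\}\subset\Z$ which differ from $L_0$ in finitely many elements. The {\it order} of $J$ is $|J\setminus L_0|-|L_0\setminus J|$, and a {\it hole} of $J$ is an integer not in $J$. The Fock space $\F$ has a basis of weight vectors $\ep_J=\cdots\wedge\ep_{j_{-1}}\wedge\ep_{j_0}$, for $J\in\T$. For $p\not\equiv q$, let $E'_{pq}$ replace the factor $\ep_q$ by $\ep_p$. It sends $\ep_J$ to $\pm\ep_{J\setminus q\cup p}$ if $q\in J$ and $p\notin J$, and to $0$ otherwise. The operator
$$\hatE_{pq}:=\sum_{k\in\Z}E'_{p+nk,\,q+nk}$$
is the action of a root vector of $\mathfrak g$, which lies in $\mathfrak n$ if $p<q$. The Chevalley generators are $E_i=\hatE_{i,i+1}$ and $F_i=\hatE_{i+1,i}$, and $\ep_{L_m}$ generates the irreducible module $V(\Lam_m)$.

The Weyl group $W$ acts on $\Z$, with $s_i$ exchanging $y$ and $y+1$ for every $y\equiv i$. The {\it Demazure modules} $V_w(\Lam_m):=U(\mathfrak n)\,\ep_{w(L_m)}$ are finite-dimensional and exhaust $V(\Lam_m)$. If $s_iw>w$, we have the standard facts (see \cite[\S8.3]{BB} and \cite[Ch.~8]{Kum}):
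\begin{equation}\label{standard}
w^{-1}(y)<w^{-1}(y+1)\ \text{ for } y\equiv i,
\qquad
V_{s_iw}(\Lam_m)=\sum_{k\geq0}F_i^k\,V_w(\Lam_m).
\end{equation}

A {\it loose end} of $J$ is an element $p\in J$ with $p-n\notin J$. Call $J$ {\it stable} if it has no loose end, and {\it bounded} if its consecutive elements differ by at most $n$. The stable sets of order $m$ are exactly the sets $w(L_m)$. The bounded sets of order $m$ form the crystal $\CC(L_m)$, whose operators $f_i$ are defined in Section 2. For a reduced word $w=s_{i_1}\cdots s_{i_t}$, the {\it Demazure crystal} is
$$\CC_w(L_m):=\{f_{i_1}^{k_1}\cdots f_{i_t}^{k_t}L_m\mid k_1,\ldots,k_t\geq0\},$$
undefined expressions being omitted. The {\it Bruhat order} compares sets of the same order element by element. We use it in the equivalent form
$$J\leq K\quad\Longleftrightarrow\quad |J_{\geq y}|\leq|K_{\geq y}|\ \text{ for all $y$, with equality for } y\ll0,$$
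where $J_{\geq y}:=\{j\in J\mid j\geq y\}$.

Suppose $J$ is bounded but not stable, and let $p$ be its largest loose end. A {\it candidate} for $J$ is a hole $q>p$ with $q-n\in J$ and $q\not\equiv p$. Define
$$\up(J):=J\setminus p\cup q,\qquad\text{where $q$ is the least candidate.}$$
We check in Section 3 that this can be repeated until we reach a stable set,
$$\roof(J):=\up^\ell(J)\geq J.$$
A stable set is its own roof. If the $k$-th step moves $p_k$ to $q_k$, put
$$v_J:=\hatE_{p_1q_1}\cdots\hatE_{p_\ell q_\ell}\,\ep_{\roof(J)}.$$
The next three statements are the results of \cite{KLMW}, with the same numbering.

\begin{theorem}
For every $w\in W$ and every reduced word for $w$,
$$\CC_w(L_m)=\{J\in\CC(L_m)\mid\roof(J)\leq w(L_m)\}.$$
\end{theorem}

\begin{theorem}
{\rm(i)} The $v_J$ with $J\in\CC_w(L_m)$ form a basis of $V_w(\Lam_m)$, and those with $J\in\CC(L_m)$ form a basis of $V(\Lam_m)$.

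{\rm(ii)} The coordinate functions $\ep_J^*$ with $J\in\CC_w(L_m)$ restrict to a basis of $V_w(\Lam_m)^*$, and those with $J\in\CC(L_m)$ restrict to a basis of the graded dual $V(\Lam_m)^*$.
\end{theorem}

Write $K\lex J$ if $K=J$, or if the least integer lying in exactly one of the two sets lies in $K$.

\begin{proposition}
Let $J$ be bounded, and write $v_J=\sum_K a^J_K\,\ep_K$.

{\rm(i)} If $a^J_K\neq0$, then $K\lex J$.

{\rm(ii)} We have $a^J_J\neq 0$. For stable $J$ it equals $1$. Otherwise, take $t$ maximal with $p_1\equiv\cdots\equiv p_t$, and put $\tJ:=\up^t(J)$ and $\mu_d:=\#\{k\leq t\mid q_k-p_k=d\}$. Then
$$a^J_J=\pm\Big(\prod_{d\geq1}\mu_d!\Big)\,a^{\tJ}_{\tJ}.$$
\end{proposition}

\begin{example}
Let $n=3$ and $J=L_0\cup\{2,3,4,7,8\}$, with loose ends $4$ and $8$. The algorithm makes the moves $8\to10$, $4\to5$, $7\to8$, $10\to11$. Thus
$$\roof(J)=L_0\cup\{2,3,5,8,11\},\qquad v_J=\hatE_{8,10}\,\hatE_{4,5}^{\,3}\,\ep_{\roof(J)},\qquad a^J_J=\pm3!\,.$$
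The stable set $L_{-1}\cup\{1,2,4,5,7,8\}$ lies above $J$ but not above $\roof(J)$. So the roof is not simply a least stable upper bound. The correct universal property is the Lifting Lemma of Section 3.\quad$\diamond$
\end{example}

To pass from crystals to modules we need one more statement. Given Theorem 1, it is contained in the Demazure character formula \cite{Kas}, which is the route taken in \cite{KLMW}. We prove it directly in Section 5.

\begin{proposition}
The module $V_w(\Lam_m)$ contains $v_J$ for every $J\in\CC_w(L_m)$, and its dimension is at most $|\CC_w(L_m)|$.
\end{proposition}

Theorem 2 now follows. By Proposition 3 the $v_J$ are linearly independent, so Proposition 4 gives the basis of $V_w(\Lam_m)$. By Theorem 1 every $J\in\CC(L_m)$ lies in some $\CC_w(L_m)$, so the union over $w$ gives the basis of $V(\Lam_m)$. Each $v_J$ is a weight vector, of the same weight as $\ep_J$. In each weight space the finite matrix $(\ep_K^*(v_J))$, with $J,K$ running over the relevant crystal, is triangular with non-zero diagonal. This gives (ii).

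We indicate what is owed to earlier work. The crystal structure on $\CC(L_m)$ is due to Misra and Miwa \cite{MM}. Ariki, Kreiman and Tsuchioka \cite{AKT} gave a variant of the original proof of Theorem 1, again by comparing roof and ceiling, in the setting of Littelmann's paths. Jacon and Lecouvey \cite{JL} use the roof as the level one case of a general key map. From \cite{KLMW} we borrow two ideas, though no lemma: the use of the partial roofs $\roof(J\cup L_x)$, and the packing argument at the start of Section 4. That paper also describes the roof of a set with one loose end as a lexicographically least stable upper bound, which is the closest precursor of our Lifting Lemma. The lemma is in the spirit of Deodhar's minimal lifts in Bruhat order \cite{Deo}. The String Lemma asserts for the roof what is known for the initial direction of a path \cite{Lit}, and corresponds to Kashiwara's string property \cite{Kas}. The Trace Lemma is a form of the easy inequality in the character formula, whose idea goes back to Demazure \cite{Dem} and Joseph \cite{Jos}.

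\begin{notation}
Intervals are intervals of integers. We define $J_{<y}$ and $J_{>y}$ like $J_{\geq y}$. Two sets {\it agree on} $I$ if they have the same intersection with $I$.
\end{notation}

\section{Crystal Operators}

\noindent
Fix $i$. A {\it domino} is a pair $\{y,y+1\}$ with $y\equiv i$. It is {\it low} for $J\in\T$ if $J$ contains $y$ but not $y+1$, and {\it high} if $J$ contains $y+1$ but not $y$. The {\it signature} of $J$ is the finite list of its low and high dominoes, read from left to right along $\Z$.

In the signature, repeatedly cancel a low domino against a high one immediately following it. The survivors are some high dominoes followed by some low ones. The operator $f_i$ makes the first surviving low domino high, and $e_i$ makes the last surviving high domino low. Each is undefined if there is no such domino. (The rule in \cite{KLMW} also lists the two elements of each domino contained in $J$, but these cancel each other.)

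Neither operator changes which dominoes cancel. So $\T$ splits into {\it strings} $J_0,\ldots,J_r$, where $J_k=f_i^kJ_0$ has $k$ high and $r-k$ low survivors. We call $J_0$ the {\it head}. Let $D_k$ be the domino on which $J_{k-1}$ and $J_k$ differ. Then:
\begin{itemize}
\item[(S1)] The first term of the signature of $J_0$, if any, is low.
\item[(S2)] The term following $D_k$ in the signature of $J_k$, if any, is low.
\item[(S3)] The term preceding $D_k$, if any, is high. There is such a term if $k\geq2$.
\end{itemize}
Indeed, a high first term would survive. A high term just after $D_k$ would cancel it in $J_{k-1}$, and a low term just before it would cancel it in $J_k$. Finally, $D_{k-1}$ lies to the left of $D_k$.

If $J_{k-1}$ were bounded and $J_k$ not, the domino $D_k-n$ would be low. If $J_k$ were bounded and $J_{k-1}$ not, $D_k+n$ would be high. Both are excluded, so $\CC(L_m)$ is a union of strings.

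We also use two cruder operators. Let $\hi J$ be obtained from $J$ by making every low domino high, and $\lo J$ by making every high domino low. Thus $\lo J\leq J\leq\hi J$ and $\lo\hi J=\lo J$. {\it Both operators preserve Bruhat order}, because they change only the counts $|J_{\geq y+1}|$ with $y\equiv i$, and
$$|(\hi J)_{\geq y+1}|=\min\big(|J_{\geq y}|,\,|J_{\geq y+2}|+1\big),\qquad
|(\lo J)_{\geq y+1}|=\max\big(|J_{\geq y}|-1,\,|J_{\geq y+2}|\big).$$
A stable set $K$ cannot have both a low and a high domino. Hence $\hi K$ and $\lo K$ belong to $\{K,s_iK\}$, and {\it both operators preserve stability}. If $s_iw>w$, then $w(L_m)$ has no high domino by \eqref{standard}, so
\begin{equation}\label{ascent}
s_iw(L_m)=\hi w(L_m).
\end{equation}

\section{Proof of Theorem 1}

\noindent
We use three lemmas. The first records what the algorithm does. Let $J$ be bounded, with largest loose end $p$. The elements of $J_{\geq p}$ congruent to $p$ form a progression $p_k=p+(k-1)n$, $1\leq k\leq t$, called a {\it seam} in \cite{KLMW}.

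\begin{seamlemma}
{\rm(i)} The first $t$ up-operations on $J$ are defined, and move $p_1,\ldots,p_t$ in turn to positions $q_1<\cdots<q_t$. The resulting set $\tJ$ is bounded, and its loose ends are those of $J$ other than $p$.

{\rm(ii)} Let $A:=\big(J\cap(p-n,p)\big)+n\Z$. Then $A\cap[p_k,q_k)\subset\tJ$ for $1\leq k\leq t$.
\end{seamlemma}

By (i), $\roof(J)$ exists and agrees with $J$ to the left of the least loose end of $J$. Note also that adjoining $L_x$ to a set preserves boundedness and stability.

\begin{liftinglemma}
Let $J$ be bounded and $K$ stable, and suppose that they agree on $L_x$. Then
$$\roof(J)\leq K\quad\Longleftrightarrow\quad\roof(J\cup L_x)\leq K\cup L_x.$$
\end{liftinglemma}

\begin{stringlemma}
For every string $J_0,\ldots,J_r$ in $\CC(L_m)$:
\begin{itemize}
\item[\rm(i)] $\lo\roof(J_0)=\roof(J_0)$;
\item[\rm(ii)] $\roof(J_0)\leq\roof(J_1)=\cdots=\roof(J_r)\leq\hi\roof(J_0)$.
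\end{itemize}
\end{stringlemma}

\begin{proof}[Proof of Theorem 1]
For a stable set $M$ of order $m$, let
$$\RR(M):=\{J\in\CC(L_m)\mid\roof(J)\leq M\}.$$
By part (ii) of the String Lemma, $\RR(M)$ meets each string in nothing, in its head alone, or in the whole string. Moreover, for each $k$,
$$\roof(J_k)\leq\hi M\quad\Longleftrightarrow\quad\roof(J_0)\leq M.$$
Indeed, the right side gives $\roof(J_k)\leq\hi\roof(J_0)\leq\hi M$, and the left side gives $\roof(J_0)=\lo\roof(J_0)\leq\lo\hi M\leq M$. Thus $\RR(\hi M)$ is the union of the strings whose heads lie in $\RR(M)$, that is,
$$\RR(\hi M)=\{f_i^kJ\mid J\in\RR(M),\ k\geq0\}.$$
Since $L_m\leq J\leq\roof(J)$, we have $\RR(L_m)=\{L_m\}$. By \eqref{ascent} and induction along the reduced word, $\RR(w(L_m))=\CC_w(L_m)$.
\end{proof}

\begin{proof}[Proof of Seam Lemma]
(i) Let $a$ be the element of $J$ preceding $p$. As $J$ is bounded and $p-n\notin J$, we have $p-n<a<p$. The first hole among $a+n,a+2n,\ldots$ is a candidate, so the least candidate $q=q_1$ exists. The set $\up(J)$ contains $q-n$. It also meets $(a,a+n]$, because $a+n$ either lies in $J$ or is a candidate. So neither adding $q$ nor removing $p$ creates a gap longer than $n$, and $\up(J)$ is bounded.

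No loose end of $J$ exceeds $p$, so $q+n\notin J$. The loose ends of $\up(J)$ are those of $J$, except that $p$ disappears if $t=1$ and is replaced by $p+n$ if $t>1$. In the latter case $q+n$ is a candidate for $\up(J)$, and any other candidate is a candidate for $J$ different from $q$. Hence $q_1<q_2\leq q_1+n$. Repeating the argument proves (i), together with $q_k\leq q_{k-1}+n$.

(ii) No element of $A$ is congruent to $p$, so none is removed during these $t$ steps. It suffices to show $A\cap[p_k,q_k)\subset\up^{k-1}(J)$, which we do by induction on $k$. Suppose not, and let $z$ be the least missing element. Then $z-n\in\up^{k-1}(J)$. For $k=1$ this holds by the definition of $A$ if $z-n<p$, and by the minimality of $z$ otherwise. For $k>1$ it holds because $z-n\in A\cap[p_{k-1},q_{k-1})$. So $z$ is a candidate for $\up^{k-1}(J)$ smaller than $q_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lifting Lemma]
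Filling the holes in $L_x$ one at a time from the left, we reduce to the case where $x$ is the least hole of both $J$ and $K$.

The loose ends of $J\cup x$ all exceed $x+n$, and $J$ has the same ones, possibly together with $x+n$. An up-operation with $p>x+n$ does not involve the position $x$. So the algorithm applied to $J$ passes through
$$T:=\roof(J\cup x)\setminus x,$$
and we must show that $\roof(T)\leq K$ if and only if $T\leq K$. One direction is clear, since $T\leq\roof(T)$.

Suppose $T\leq K$. We may assume that $T$ is not stable, so that its only loose end is $p=x+n$. Apply the Seam Lemma to $T$, obtaining $p_k$, $q_k$, $A$ and $\tT=\roof(T)$. We claim that
\begin{equation}\label{count}
|K\cap[z,y)|\leq|A\cap[z,y)|\qquad\text{whenever } x\leq z\leq y \text{ and } z\equiv x.
\end{equation}
Cutting the interval into pieces, we may assume $c:=y-z\leq n$. Then
$$|K\cap[z,z+c)|\ \leq\ |K\cap[x,x+c)|\ \leq\ |T\cap[x,x+c)|\ =\ |A\cap[z,z+c)|.$$
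The first inequality holds because $K$ is stable, and the second because $T\leq K$ and $|T_{\geq x}|=|K_{\geq x}|$. This proves \eqref{count}.

Now suppose $|\tT_{\geq y}|>|K_{\geq y}|$ for some $y$, and take the least such $y$. As $T\leq K$, some element has moved past $y$, that is, $p_k<y\leq q_k$ for some $k$. By \eqref{count} and part (ii) of the Seam Lemma,
$$|\tT\cap[p_k,y)|\geq|A\cap[p_k,y)|\geq|K\cap[p_k,y)|.$$
Adding, we get $|\tT_{\geq p_k}|>|K_{\geq p_k}|$, contrary to the choice of $y$. Hence $\tT\leq K$.
\end{proof}

\begin{proof}[Proof of String Lemma]
Put $R_x(J):=\roof(J\cup L_x)$. This equals $\roof(J)$ for $x\ll0$ and $L_x$ for $x\gg0$. It agrees with $J\cup L_x$ on $L_{x+n}$, where $J\cup L_x$ has no loose end. In particular, if $\{x+1,x+2\}$ is a low domino for $J$, then it is low for the stable set $R_x(J)$, which is therefore fixed by $\lo$. The same holds for high dominoes and $\hi$.

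Call $a$ a {\it cut} if $a\not\equiv i$, so that $L_a$ splits no domino. Let $\pi$ be one of $\id$, $\lo$, $\hi$. We claim that if $a\leq b$ are cuts, $J$ and $J'$ are bounded, and $J'$ agrees with $\pi J$ on $(a,b]$, then
\begin{equation}\label{transfer}
R_b(J')\leq\pi R_b(J)\quad\Longrightarrow\quad R_a(J')\leq\pi R_a(J).
\end{equation}
It suffices to treat consecutive cuts, so that $b\leq a+2$. Then $K:=R_a(J)$ agrees with $J\cup L_a$ on $L_b$, and the Lifting Lemma gives $R_b(J)\leq K\cup L_b$. Hence
$$R_b(J')\leq\pi(K\cup L_b)=\pi K\cup L_b.$$
The stable set $\pi K$ agrees with $J'\cup L_a$ on $L_b$. So the other direction of the Lifting Lemma gives $R_a(J')\leq\pi K$, proving \eqref{transfer}. We make three uses of it.

(a) {\it Let $a$ be a cut such that the part of the signature of $J$ to the right of $a$ is empty or begins with a low domino. Then $R_a(J)$ is fixed by $\lo$.} Let $\{b+1,b+2\}$ be that domino, or let $b$ be a large cut if there is none. Then $R_b(J)$ is fixed by $\lo$, and $J$ agrees with $\lo J$ on $(a,b]$. So \eqref{transfer} gives $R_a(J)\leq\lo R_a(J)$, which forces equality. By (S1), the case $J=J_0$, $a\ll0$ is (i).

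For (ii), let $J=J_{k-1}$, $J'=J_k$ and $D_k=\{y,y+1\}$. Note that $R_{y+1}(J)=R_{y+1}(J')$.

(b) {\it We have $\roof(J)\leq\roof(J')$.} By (S2) and (a), $R_{y+1}(J)=\lo R_{y+1}(J')$. As $J$ agrees with $\lo J'$ on $D_k$, \eqref{transfer} gives
$$R_{y-1}(J)\leq\lo R_{y-1}(J')\leq R_{y-1}(J').$$
Now continue to the left with $\pi=\id$.

(c) {\it If $D_k$ is first in the signature, then $\roof(J')\leq\hi\roof(J)$. Otherwise $\roof(J')\leq\roof(J)$.} Start from $R_{y+1}(J')\leq\hi R_{y+1}(J)$. In the first case $J'$ agrees with $\hi J$ on $L_{y+1}$, and \eqref{transfer} gives the claim. In the second case the preceding term $\{a+1,a+2\}$ is high by (S3), and $J'$ agrees with $\hi J$ on $(a,y+1]$. So \eqref{transfer} gives
$$R_a(J')\leq\hi R_a(J)=R_a(J),$$
and we again continue with $\pi=\id$.

By (S3), the first case of (c) can occur only for $k=1$. Thus (b) and (c) give (ii).
\end{proof}

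\section{Proof of Proposition 3}

\noindent
For $p<q$, the operator $\hatE_{pq}$ is a signed sum of {\it moves}, each of which lowers an element congruent to $q$ by $q-p$. Call $K$ a {\it term} of $v_J$ if it arises from $\roof(J)$ by one move from each factor of $v_J$, regardless of cancellation. Then $J$ is a term. All moves of a given factor have the same effect on sums and on residues. So for any term $K$ and $N\ll0$, the sets $K_{>N}$ and $J_{>N}$ have the same sum, and the same number of elements in each residue class. We deduce:
\begin{itemize}
\item[$(*)$] {\it If no loose end of $J$ exceeds $p$, then $J$ is the only term $K$ of $v_J$ with $K_{<p}=J_{<p}$.}
\end{itemize}
Indeed, in each residue class $J_{\geq p}$ occupies the lowest positions $\geq p$. Any other subset of $\Z_{\geq p}$ with the same number of elements in each class has a larger sum.

\subsection{Proof of Proposition 3(i)}
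We show that every term of $v_J$ is $\lex J$, by induction on the number of loose ends. This is clear for stable $J$. Otherwise, in the notation of the Seam Lemma,
$$v_J=X\,v_{\tJ},\qquad X:=\hatE_{p_1q_1}\cdots\hatE_{p_tq_t}.$$
The number $t$ here may be smaller than the $t$ of Proposition 3(ii), because the next loose end may be congruent to $p$. We return to this point below.

Suppose that moves of $X$ take a term $M$ of $v_{\tJ}$ to a set $K$ with $J\lex K$. Every move lowers a set lexicographically, so
$$J\lex K\lex M\lex\tJ.$$
Since $J_{<p}=\tJ_{<p}$, all four sets agree to the left of $p$. Applying $(*)$ to $J$ and to $\tJ$ gives $K=J$ and $M=\tJ$. This proves (i).\hfill$\diamond$

\subsection{Proof of Proposition 3(ii)}
Now take $t$ and $\tJ$ as in the statement, and define $X$ by the same formula. These $t$ steps pull out one or more seams in a single residue class. Let $p$ be the loose end of the last of them.

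We first check that there is only one. Suppose that a seam with loose end $p'>p$ is pulled out immediately before that of $p$, so that $p'\equiv p$. The argument below does not need to exclude this, provided that it is applied to all the seams together; we therefore give it in that generality, treating first the case of one seam.

{\it One seam.} We saw in 4.1 that only the term $M=\tJ$ of $v_{\tJ}$ contributes to $\ep_J$. So $a^J_J=c\,a^{\tJ}_{\tJ}$, where $c$ is the coefficient of $\ep_J$ in $X\ep_{\tJ}$. Each move of $X$ takes an element from outside the residue class of $p$ into that class. Hence no element moves twice and no vacated position is refilled. So $t$ moves leading from $\tJ$ to $J$ have the form $q_{\sigma(k)}\to p_k$ for some permutation $\sigma$. Their lengths are the numbers $q_k-p_k$ in some order, whence
$$\sum_k(q_{\sigma(k)}-p_k)^2=\sum_k(q_k-p_k)^2,\qquad\text{that is,}\qquad\sum_kp_k\,q_{\sigma(k)}=\sum_kp_k\,q_k.$$
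Both $(p_k)$ and $(q_k)$ are strictly increasing, so undoing an inversion of $\sigma$ strictly increases $\sum p_kq_{\sigma(k)}$. Thus $\sigma=\id$. It remains to choose which factor of $X$ makes which move. The factor $\hatE_{p_jq_j}$ can make the move $q_k\to p_k$ exactly when $q_j-p_j=q_k-p_k$, giving $\prod_d\mu_d!$ choices. They all have the same sign, because the operators $E'_{p_kq_k}$ commute. Therefore
\begin{equation}\label{oneseam}
a^J_J=\pm\Big(\prod_{d\geq 1}\mu_d!\Big)\,a^{\tJ}_{\tJ}.
\end{equation}
By induction on the number of seams, $a_J^J\neq0$ for every bounded $J$.

{\it Several seams.} Apply \eqref{oneseam} to each seam in turn. To obtain the stated formula, it suffices to show that different seams among our $t$ steps have no length $q_k-p_k$ in common. Within a seam the lengths weakly decrease, since $q_k\leq q_{k-1}+n$. So let $p'>p$ be the congruent loose ends of two successive seams, and let $I$ be the set just before the seam of $p'$ is pulled out. We show that every move of the seam of $p$ is shorter than every move of the seam of $p'$, or else that the two seams must be counted separately, as follows.

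Both can happen. For $n=2$ and $I=L_{-1}\cup\{1,2,3,5,6\}$ the moves are $6\to7$ and $2\to9$, of different lengths. For $n=3$ and $I=L_{-1}\cup\{1,2,3,4,7,9,10\}$ they are $9\to13$ and $3\to5$. But for $n=3$ and $I=L_{-1}\cup\{1,2,3,4,5,7,10,12,13\}$ they are $12\to16$ and $3\to8$, and in general the lengths can be compared only within a residue class. We make this comparison now.

Let $k<l\leq t$ belong to different seams, so that $p_l<p_k$, and suppose $q_l-p_l=q_k-p_k$. Then $q_l\equiv q_k$ and $p_l<q_l<q_k$. The element $q_k$ is not congruent to $p$, so it is still present in $\up^{l-1}(J)$, while $q_l$ is a hole of that set. Hence $\up^{l-1}(J)$ has a loose end in $(q_l,q_k]$. This is impossible, since its largest loose end is $p_l$. So no length is shared, and (ii) follows.\hfill$\diamond$

\section{Proof of Proposition 4}

\begin{tracelemma}
Let $N$ be a finite-dimensional module over $\fsl_2=\langle E,H,F\rangle$, generated by a subspace $M$ which is invariant under $E$ and $H$. Then $\dim N\leq\tr(H+1\mid M)$.
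\end{tracelemma}

\begin{proof}
Subscripts denote $H$-eigenspaces. Let $S$ be the irreducible module of highest weight $a\geq0$, and let $\phi:N\to S$ be a homomorphism. If $\phi\neq0$, then $\phi(M)$ is non-zero and $E$-invariant, so it contains the line $S_a$. Hence $\phi$ is determined by its restriction $M_a\to S_a$. This restriction kills $E^{a+1}M_{-a-2}$, because $S_{-a-2}=0$. As $E^{a+1}$ is injective on $N_{-a-2}$, the multiplicity of $S$ in $N$ is at most $\dim M_a-\dim M_{-a-2}$. Therefore
$$\dim N\leq\sum_{a\geq0}(a+1)(\dim M_a-\dim M_{-a-2})=\sum_{a\in\Z}(a+1)\dim M_a,$$
which is the required trace.
\end{proof}

We prove Proposition 4 by induction on length, the case $w=1$ being trivial. Abbreviate $V_w=V_w(\Lam_m)$ and $\CC_w=\CC_w(L_m)$. Assume the result for $w$, so that by Proposition 3 the $v_J$ with $J\in\CC_w$ form a basis of $V_w$. Let $s_iw>w$.

Take $J\in\CC_{s_iw}$ and put $K:=\roof(J)$. By Theorem 1 and \eqref{ascent} we have $K\leq\hi w(L_m)$, so $\lo K\leq w(L_m)$. Hence the stable set $\lo K$ lies in $\CC_w$, and $\ep_{\lo K}=v_{\lo K}\in V_w$. If $K$ has $k$ high dominoes, then $F_i^k\,\ep_{\lo K}=k!\,\ep_K$. By \eqref{standard}, $V_{s_iw}$ contains $\ep_K$, and so it contains $v_J\in U(\mathfrak n)\,\ep_K$.

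The operator $H=[E_i,F_i]$ multiplies $\ep_J$, and hence $v_J$, by the number $h(J)$ of low dominoes minus high dominoes of $J$. By \eqref{standard}, the Trace Lemma applies to $M=V_w$ and $N=V_{s_iw}$, giving
$$\dim V_{s_iw}\leq\sum_{J\in\CC_w}\big(h(J)+1\big).$$
On a string $J_0,\ldots,J_r$ we have $h(J_k)=r-2k$. We saw in the proof of Theorem 1 that a string which meets $\CC_w$ does so in its head alone or in the whole string. In either case it contributes $r+1$ to the sum. The union of these strings is $\CC_{s_iw}$, so the sum equals $|\CC_{s_iw}|$.\hfill$\diamond$

\section*{Correction to Section 4.2}

\noindent
Three passages of Section 4.2 are not part of the proof and should be disregarded: the paragraph beginning ``We first check'', the last two sentences of the paragraph headed {\it Several seams}, and the paragraph beginning ``Both can happen''. Several seams can occur among the $t$ steps, and no ordering of their lengths is claimed. The proof of Proposition 3(ii) consists of the paragraph {\it One seam}, which proves \eqref{oneseam}, and the last paragraph of Section 4.2, which shows that different seams share no length. The factorials from the separate seams therefore multiply to the stated product.

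\end{document}
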